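\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bE}{\mathbb{E}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\gr}{gr}

\title{Coverage functions are the only universal tensor factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Lovász, Las Vergnas showed that two matroids may fail to have a tensor product. On the other hand, a coverage function has a tensor product with every polymatroid function. This leaves two questions: does any other function have this property, and does a tensor product always exist up to a constant factor?

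We answer both in the negative. For every $\kappa\ge 1$, we prove that a polymatroid function has a $\kappa$-approximate tensor product with every matroid if and only if it is within a factor $\kappa$ of a coverage function. For exact products, we also determine up to a constant factor the rank that a test matroid needs. Every $k$-alternating function has a tensor product with every matroid of rank less than $k$, while a tensor product with one explicit matroid of rank $4k-6$ forces the $k$-alternating inequalities. The approximate case rests on a Ramsey-type theorem: every polymatroid function within a bounded factor of the rank function of a suitable matroid is almost proportional to it on a scaled copy of a prescribed matroid.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{polymatroid function} is an increasing submodular set function that vanishes on the empty set. Matroid rank functions and joint entropies are the standard examples. Given polymatroid functions $\varphi$ on $S$ and $\psi$ on $T$, a \emph{tensor product} of $\varphi$ and $\psi$ is a polymatroid function $f$ on $S\times T$ with $f(X\times Y)=\varphi(X)\psi(Y)$ for all $X\subseteq S$ and $Y\subseteq T$. This notion generalizes both the product of measures and the Kronecker product of matrices. Lovász~\cite{lovasz} asked whether any two matroids have a tensor product, and Las Vergnas~\cite{lasvergnas} found a counterexample, consisting of $U_{2,3}$ and the Vámos matroid.

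One class of functions is known to cause no such difficulty. A \emph{coverage function} is obtained by assigning a subset of a finite weighted set to each element of $S$ and letting $\varphi(X)$ be the weight of the union of the subsets assigned to $X$. Bérczi, Gehér, Imolay, Lovász, Maga, and Schwarcz~\cite[Corollary~3.19]{coupling} proved that a coverage function has a tensor product with every polymatroid function. Call a function with this property a \emph{universal factor}.

To our knowledge, it was not known whether other universal factors exist, even when $|S|=3$. It was also not known whether the counterexample of Las Vergnas reflects more than a bounded loss. For $\kappa\ge1$, call a polymatroid function $f$ on $S\times T$ a \emph{$\kappa$-approximate tensor product} of $\varphi$ and $\psi$ if
\[
\varphi(X)\psi(Y)\le f(X\times Y)\le \kappa\cdot\varphi(X)\psi(Y)\qquad\text{for all $X\subseteq S$ and $Y\subseteq T$.}
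\]
The question is whether a single value of $\kappa$ works for all pairs. Throughout, a matroid is identified with its rank function. Products may be real-valued even if the factors are matroids, which only makes the nonexistence results stronger.

\subsection{Our results and techniques}\label{sec:results}

One way to obtain an approximate product is to replace $\varphi$ by a nearby coverage function. Our main theorem says that, against an arbitrary second factor, nothing better can be done.

\begin{thm}\label{thm:main}
For a polymatroid function $\varphi$ and a real number $\kappa\ge1$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]\itemsep0em
\item There is a coverage function $\varphi'$ with $\varphi\le\varphi'\le\kappa\varphi$.
\item $\varphi$ has a $\kappa$-approximate tensor product with every polymatroid function.
\item $\varphi$ has a $\kappa$-approximate tensor product with every matroid.
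\end{enumerate}
In particular, the universal factors are exactly the coverage functions.
\end{thm}

The implication (i)$\Rightarrow$(ii) follows from~\cite{coupling}; our contribution is (iii)$\Rightarrow$(i). It shows that the answer to Lovász's question stays negative when any constant loss is allowed.

\begin{cor}\label{cor:unbounded}
For every $\kappa\ge1$, there are two matroids, one of them binary, that have no $\kappa$-approximate tensor product.
\end{cor}

For $\kappa=1$ we prove a finer statement. Choquet~\cite{choquet} described coverage functions by a hierarchy of linear inequalities, and the functions satisfying its $k$th level are called \emph{$k$-alternating}. Level $2$ consists of all polymatroid functions, and level $|S|$ consists of the coverage functions. Up to a factor of four, the level corresponds to the rank of the second factor.

\begin{thm}\label{thm:rank}
Let $\varphi$ be a polymatroid function.
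\begin{enumerate}[label=(\alph*)]\itemsep0em
\item If $\varphi$ is $k$-alternating, where $k\ge2$, then it has a tensor product with every matroid of rank at most $k-1$.
\item For every $k\ge3$ there is a matroid $W_k$ of rank $4k-6$ on $11k-13$ elements, not depending on $\varphi$, such that if $\varphi$ has a tensor product with $W_k$, then $\varphi$ is $k$-alternating.
\end{enumerate}
\end{thm}

Both parts are proved through the \emph{Möbius product} $\varphi\boxtimes\psi$, the bilinear extension of the natural product of coverage functions. It always has the correct values on rectangles, but it need not be a polymatroid function. It turns out to be the only product that survives extensions of the second factor.

\begin{thm}\label{thm:unique}
Every polymatroid function $\psi$ on $T$ extends to a polymatroid function $\psi^+$ on a larger set with the following property. If $\varphi$ is any polymatroid function on any set $S$, then every tensor product of $\varphi$ and $\psi^+$ agrees with $\varphi\boxtimes\psi$ on the subsets of $S\times T$.
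\end{thm}

The extension comes from a linking construction (Lemma~\ref{lem:link}). If two families of sets have the same values on all corresponding unions, then we can make both of them perspective to a common third family, and no tensor product can distinguish them any more. For instance, three concurrent lines in a plane become indistinguishable from the sides of a triangle.

This argument uses exact equalities, so it does not apply to approximate products directly. We recover the equalities from the following theorem, which does not involve products. A \emph{copy} of a matroid $M$ on $E$ in a polymatroid function $\psi$ is a family $(T_e)_{e\in E}$ of sets whose unions $T_Y=\bigcup_{e\in Y}T_e$ satisfy $\psi(T_Y)=\sigma\cdot r_M(Y)$ for all $Y\subseteq E$. Here $\sigma$ is a positive integer, called the \emph{scale} of the copy.

\begin{thm}\label{thm:distortion}
For every loopless matroid $M$ on $E$ and every positive integer $n$, there is a matroid $N$ with the following property. If $g$ is a polymatroid function with $a\cdot r_N\le g\le b\cdot r_N$, where $0\le a\le b$, then there are a copy $(T_e)_{e\in E}$ of $M$ in $N$ and a number $\lambda\in[a,b]$ such that
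\[
\lambda\cdot r_N(T_Y)\le g(T_Y)\le\Bigl(\lambda+\frac{b-a}{n}\Bigr)\cdot r_N(T_Y)\qquad\text{for all $Y\subseteq E$.}
\]
\end{thm}

\subsection{Related work}\label{sec:related}

\paragraph{Existence of tensor products.}
The closest earlier work is~\cite{coupling}. Besides the result on coverage functions, it shows that a product always exists if only the sets $X\times T$ and $S\times Y$ are constrained, and that a tensor product with $U_{2,3}$ forces Ingleton's inequality. Bérczi, Gehér, Imolay, Lovász, Padró, and Schwarcz~\cite{interaction} obtained further necessary conditions from products with $M(K_4)$ and with the Fano and non-Fano matroids. Representable second factors cannot give Theorem~\ref{thm:main}, since $U_{2,3}$ has a product with each of them and is not a coverage function. The existence of tensor products also matters in tropical geometry~\cite{draisma} and in matroid-intersection coloring~\cite{arndt}. Huang, Wang, and Wang~\cite{huang} showed that two matroids can have exponentially many pairwise incomparable tensor products. By Theorem~\ref{thm:unique}, at most one product is compatible with all extensions.

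\paragraph{Products in other settings.}
Hendon, Jacobsen, Sloth, and Tranæs~\cite{hendon} studied the Möbius product of belief functions, which are the conjugates of normalized coverage functions. Coverage functions form a simplicial cone, so the case $\kappa=1$ of Theorem~\ref{thm:main} resembles the characterization of simplices by tensor products due to Namioka and Phelps~\cite{namioka}. We do not use their theorem.

\paragraph{Approximation by coverage functions.}
Devanur, Dughmi, Schwartz, Sharma, and Singh~\cite{devanur} studied the best $\kappa$ in Theorem~\ref{thm:main}(i). They observed that its worst case on $n$ elements lies between $\Omega(n^{1/3}/\log^2n)$ and $O(\sqrt n\log n)$, and proved that its supremum over uniform matroids is $e/(e-1)$. Theorem~\ref{thm:main} transfers these bounds to products. For example, $e/(e-1)$ is the least $\kappa$ for which every uniform matroid has a $\kappa$-approximate tensor product with every matroid.

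\paragraph{Origins of the tools.}
The linking construction is related to Higgs's factorization of strong maps~\cite{higgs} and to the lifts that Bonin~\cite{bonin} used for the sticky matroid conjecture. The Möbius expansion of a polymatroid function is the signed Minkowski decomposition of Ardila, Benedetti, and Doker~\cite{ardila}. The induction proving Theorem~\ref{thm:distortion} follows the pattern of James's proof that $\ell_1$ is not distortable~\cite{james}. Its gluing step uses a predimension in the style of Hrushovski~\cite{hrushovski}. Ramsey theorems for matroids were first derived from amalgamation by Nešetřil, Poljak, and Turzík~\cite{npt}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the known results that we need. Section~\ref{sec:mobius} treats the Möbius product and proves Theorem~\ref{thm:rank}(a). Section~\ref{sec:exact} proves Theorems~\ref{thm:unique} and~\ref{thm:rank}(b), which completes the case $\kappa=1$. Theorems~\ref{thm:distortion} and~\ref{thm:main} are proved in Section~\ref{sec:approx}, and Section~\ref{sec:open} lists some remaining questions.

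\section{Preliminaries}\label{sec:prelim}

\paragraph{General notation.}
All ground sets are finite, and $[k]=\{1,\dots,k\}$. We write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X\setminus\{e\}$. For an indexed family of sets $(T_e)_{e\in E}$ and $Y\subseteq E$, we put $T_Y=\bigcup_{e\in Y}T_e$. The rows and columns of $Z\subseteq S\times T$ are $Z_s=\{t:(s,t)\in Z\}$ and $Z^t=\{s:(s,t)\in Z\}$. Their unions over $K\subseteq S$ and $L\subseteq T$ are denoted by $Z_K$ and $Z^L$.

\paragraph{Polymatroid functions and tensor products.}
Put $\psi(X\mid Y)=\psi(X\cup Y)-\psi(Y)$. A function $\psi$ with $\psi(\emptyset)=0$ is a polymatroid function exactly when it is increasing and
\begin{equation}\label{eq:local}
\psi(e\mid U)\ge\psi(e\mid U+e')\qquad\text{for every set $U$ and all distinct $e,e'\notin U$.}
\end{equation}
In that case $\psi(X\mid Y)$ is decreasing in $Y$. Disjoint sets $A$ and $B$ are \emph{skew} if $\psi(A\cup B)=\psi(A)+\psi(B)$. Subsets $A'\subseteq A$ and $B'\subseteq B$ of skew sets are skew. Indeed, $\psi(A)=\psi(A\mid B)\le\psi(A'\mid B')+\psi(A\mid A')$, which gives $\psi(A'\mid B')\ge\psi(A')$.

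Let $\cT=(T_e)_{e\in E}$ be a family of subsets of $T$, not necessarily disjoint. Its \emph{profile} is the function $\psi_\cT(Y)=\psi(T_Y)$ on $E$. This is a polymatroid function, because $T_{Y\cup Y'}=T_Y\cup T_{Y'}$ and $T_{Y\cap Y'}\subseteq T_Y\cap T_{Y'}$. For a set function $f$ on $S\times T$, we similarly define a set function on $S\times E$ by
\[
f_\cT(Z)=f\Bigl(\bigcup_{e\in E}Z^e\times T_e\Bigr).
\]
If $f$ is a $\kappa$-approximate tensor product of $\varphi$ and $\psi$, then $f_\cT$ is a $\kappa$-approximate tensor product of $\varphi$ and $\psi_\cT$.

We need two rules for computing in a tensor product. They appear in~\cite[Section~4]{interaction}, and their proofs are short.

\begin{lem}\label{lem:rules}
Let $f$ be a tensor product of polymatroid functions $\varphi$ on $S$ and $\psi$ on $T$.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item If $A,B\subseteq T$ are skew, $Z\subseteq S\times A$, and $Z'\subseteq S\times B$, then $f(Z\cup Z')=f(Z)+f(Z')$.
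\item If $\psi(Y'\mid Y)=0$ and $X\times Y\subseteq Z$, then $f(Z\cup(X\times Y'))=f(Z)$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), the sets $S\times A$ and $S\times B$ are skew for $f$, and hence so are their subsets. In (b), we have $0\le f(X\times Y'\mid Z)\le f(X\times Y'\mid X\times Y)=\varphi(X)\psi(Y'\mid Y)=0$.
\end{proof}

\paragraph{Coverage and alternating functions.}
For nonempty $K\subseteq S$, let $\chi_K(X)$ be $1$ if $X$ meets $K$, and $0$ otherwise. By Möbius inversion, every set function $\varphi$ with $\varphi(\emptyset)=0$ has a unique expansion $\varphi=\sum_{K\ne\emptyset}m_\varphi(K)\chi_K$. It is a coverage function exactly when all the coefficients are nonnegative. For $k\ge1$ and $X_0,\dots,X_k\subseteq S$, put
\[
\Delta_\varphi(X_1,\dots,X_k\mid X_0)=-\sum_{J\subseteq[k]}(-1)^{|J|}\varphi(X_0\cup X_J).
\]
Evaluating this expression on each $\chi_K$ gives
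\begin{equation}\label{eq:delta}
\Delta_\varphi(X_1,\dots,X_k\mid X_0)=\sum\bigl\{m_\varphi(K): K\text{ avoids $X_0$ and meets each of }X_1,\dots,X_k\bigr\}.
\end{equation}
Following Choquet~\cite{choquet}, we call $\varphi$ \emph{$k$-alternating} if all these numbers are nonnegative. Repeating a set shows that a $k$-alternating function is $j$-alternating for every $j\le k$. Each $m_\varphi(K)$ has the form~\eqref{eq:delta}, with $X_0=S\setminus K$ and with the singletons of $K$ as the other sets. Hence, for $k\ge|S|$, the $k$-alternating functions on $S$ are exactly the coverage functions.

\paragraph{Matroids.}
Our terminology follows~\cite{oxley}, and $r_M$ denotes the rank function of $M$. The uniform matroid $U_{k-1,k}$ is a circuit of size $k$. We use the following results from~\cite{helgason} and~\cite{nguyen}.

\begin{prop}[Helgason]\label{prop:helgason}
Every integer-valued polymatroid function $\psi$ on $T$ is the profile of a family of sets in some matroid of rank $\psi(T)$ with $\sum_{t\in T}\psi(t)$ elements.
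\end{prop}

\begin{prop}[Nguyen]\label{prop:nguyen}
If a sum of polymatroid functions is a multiple of the rank function of a connected matroid, then so is each summand.
\end{prop}

\paragraph{Hypergraphs.}
A \emph{cycle of length $j$} in a hypergraph is a cycle of length $2j$ in the bipartite incidence graph of its vertices and edges. The next result is from~\cite{erdoshajnal}.

\begin{prop}[Erdős and Hajnal]\label{prop:eh}
For all integers $s\ge2$, $c\ge1$, and $j\ge2$, there is a finite $s$-uniform hypergraph with no cycle of length at most $j$ in which every coloring of the vertices with $c$ colors has a monochromatic edge.
\end{prop}

\section{The Möbius product}\label{sec:mobius}

Here we determine when the Möbius product with all matroids of a given rank is a polymatroid function. For polymatroid functions $\varphi$ on $S$ and $\psi$ on $T$, define $\varphi\boxtimes\psi=\sum_{K,L}m_\varphi(K)m_\psi(L)\chi_{K\times L}$. Summing over $L$ first, or over $K$ first, gives
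\begin{equation}\label{eq:mobius}
(\varphi\boxtimes\psi)(Z)=\sum_{K}m_\varphi(K)\,\psi(Z_K)=\sum_{L}m_\psi(L)\,\varphi(Z^L).
\end{equation}
The first expression yields three properties.
\begin{enumerate}[label=(M\arabic*)]\itemsep0em
\item\label{m:rect} $(\varphi\boxtimes\psi)(X\times Y)=\varphi(X)\psi(Y)$.
\item\label{m:skew} $\varphi\boxtimes\psi$ satisfies the conclusion of Lemma~\ref{lem:rules}(a).
\item\label{m:prof} $(\varphi\boxtimes\psi)_\cT=\varphi\boxtimes\psi_\cT$ for every family $\cT$ of subsets of $T$.
\end{enumerate}
By~\ref{m:rect}, the Möbius product is a tensor product whenever it is a polymatroid function. This is so for every coverage function $\varphi$, since each map $Z\mapsto\psi(Z_K)$ is a polymatroid function; this is the construction of~\cite{coupling}. The next theorem allows negative coefficients, and it contains Theorem~\ref{thm:rank}(a).

\begin{thm}\label{thm:mobius}
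For a polymatroid function $\varphi$ on $S$ and $k\ge2$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]\itemsep0em
\item $\varphi$ is $k$-alternating.
\item $\varphi\boxtimes r_M$ is a polymatroid function for every matroid $M$ of rank at most $k-1$.
\item $\varphi\boxtimes r_M$ is a polymatroid function for $M=U_{k-1,k}$.
\end{enumerate}
\end{thm}
\begin{proof}
The implication (ii)$\Rightarrow$(iii) is trivial.

\smallskip\noindent(i)$\Rightarrow$(ii):
Let $M$ have ground set $T$ and rank function $r$, and put $g=\varphi\boxtimes r$. Fix $Z\subseteq S\times T$. For a flat $F$ and elements $x,x'\in S$, possibly equal, let
\[
w_{x,x'}(F)=\sum\bigl\{m_\varphi(K): x,x'\in K,\ \cl(Z_K)=F\bigr\}.
\]

\begin{cla}\label{cl:weights}
If $F\ne T$, then $w_{x,x'}(F)\ge0$.
\end{cla}
\begin{claimproof}
Order $T$ linearly. For $Y\subseteq T$, the greedy basis $\gr(Y)$ consists of the elements of $Y$ that are not spanned by the smaller elements of $Y$. For an independent set $I$, let $D(I)$ consist of the elements of $T\setminus I$ that are not spanned by the smaller elements of $I$. Running the greedy algorithm on $Y$ shows that $\gr(Y)=I$ if and only if $I\subseteq Y$ and $Y\cap D(I)=\emptyset$. Also, $t\in Z_K$ if and only if $K$ meets $Z^t$. Grouping the sets $K$ by $\gr(Z_K)$ and using~\eqref{eq:delta}, we get
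\[
w_{x,x'}(F)=\sum_{I\text{ basis of }F}\Delta_\varphi\bigl(\{x\},\{x'\},(Z^t)_{t\in I}\bigm| Z^{D(I)}\bigr).
\]
Each term has order $r(F)+2\le k$, so it is nonnegative.
\end{claimproof}

For $e=(x,t)$ and $e'=(x',t')$, formula~\eqref{eq:mobius} gives
\[
g(e\mid Z)=\sum_F w_{x,x}(F)\,r(t\mid F),\qquad
g(e\mid Z)-g(e\mid Z+e')=\sum_F w_{x,x'}(F)\bigl(r(t\mid F)-r(t\mid F+t')\bigr),
\]
where $F$ runs over the flats. The terms with $F=T$ vanish, and all others are nonnegative by Claim~\ref{cl:weights}. So $g$ is increasing and satisfies~\eqref{eq:local}.

\smallskip\noindent(iii)$\Rightarrow$(i):
Let $g$ be the Möbius product of $\varphi$ with $U_{k-1,k}$ on $[k]$. The rank of a subset of $[k]$ equals its size, except that the rank of $[k]$ is one less. Hence~\eqref{eq:delta} and~\eqref{eq:mobius} give
\[
g(Z)=\sum_{i=1}^k\varphi(Z^i)-\Delta_\varphi(Z^1,\dots,Z^k\mid\emptyset).
\]
Given $X_0,\dots,X_k$, take $Z$ with columns $Z^i=X_0\cup X_i$. By~\eqref{eq:delta}, the subtracted term equals $\varphi(X_0)+\Delta_\varphi(X_1,\dots,X_k\mid X_0)$. On the other hand, adding the columns of $Z$ to $X_0\times[k]$ one at a time and using submodularity yields
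\[
g(Z)\le(k-1)\varphi(X_0)+\sum_{i=1}^k\bigl(\varphi(Z^i)-\varphi(X_0)\bigr)=\sum_{i=1}^k\varphi(Z^i)-\varphi(X_0).
\]
Comparing the two formulas gives $\Delta_\varphi(X_1,\dots,X_k\mid X_0)\ge0$.
\end{proof}

\begin{rem}\label{rem:sharp}
Let $|S|=k\ge3$ and $\varphi=\sum_{\emptyset\ne K\subsetneq S}\chi_K-\chi_S$. This function is not $k$-alternating. It is $(k-1)$-alternating, because a sum~\eqref{eq:delta} of order $k-1$ that includes $K=S$ also includes a set of size at most $k-1$. Hence $\varphi$ has a tensor product with every matroid of rank at most $k-2$. So the rank in Theorem~\ref{thm:rank}(b) cannot be lowered below $k-1$, and matroids of bounded rank do not suffice in Theorem~\ref{thm:main}(iii).
\end{rem}

\section{Coverage functions through tensor products}\label{sec:exact}

We now show that a suitable extension of the second factor leaves no choice other than the Möbius product. Section~\ref{sec:link} gives the construction, and Sections~\ref{sec:unique} and~\ref{sec:test} apply it.

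\subsection{Linking families with the same profile}\label{sec:link}

\begin{lem}\label{lem:link}
Let $\psi$ be a polymatroid function on $T$, and put $\rho=\psi(T)$. Let $\cY^j=(Y^j_1,\dots,Y^j_k)$, for $j\in[q]$, be families of subsets of $T$ that all have the same profile $p$. Add new elements $y_1,\dots,y_k$ and $o_1,\dots,o_q$. For $W\subseteq T$, $J\subseteq[k]$, and $O\subseteq\{o_1,\dots,o_q\}$, define
\begin{equation}\label{eq:link}
\psi^+\bigl(W\cup\{y_i:i\in J\}\cup O\bigr)=
\begin{cases}
\psi(W)+p(J)&\text{if }O=\emptyset,\\
\psi(W\cup Y^j_J)+\rho&\text{if }O=\{o_j\},\\
2\rho&\text{if }|O|\ge2.
\end{cases}
\end{equation}
Then $\psi^+$ is a polymatroid function extending $\psi$. Moreover, every tensor product $f$ of a polymatroid function $\varphi$ and $\psi^+$ satisfies $f_{\cY^1}=\dots=f_{\cY^q}$.
\end{lem}
\begin{proof}
Call the elements $o_j$ \emph{centers}, and denote the three expressions in~\eqref{eq:link} by $h_0$, $h_j$, and $h_\infty$. Each is an increasing submodular function of $(W,J)$. Since $p\le\rho$ and $\psi\le\rho$, we have $h_0\le h_j\le h_\infty$, so $\psi^+$ is increasing.

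We check~\eqref{eq:local}, which is symmetric in $e$ and $e'$. If neither element is a center, it follows from the submodularity of the three expressions.

Suppose that only $e'$ is a center. We must show that the increment of $e$ does not grow when $h_0$ is replaced by $h_j$, or $h_j$ by $h_\infty$. The second assertion holds because $h_\infty$ is constant. For $e\in T$, the first one reads $\psi(e\mid W)\ge\psi(e\mid W\cup Y^j_J)$. For $e=y_i$, it reads
\[
p(i\mid J)=\psi(Y^j_i\mid Y^j_J)\ge\psi(Y^j_i\mid W\cup Y^j_J).
\]
Both inequalities follow from the submodularity of $\psi$.

Finally, let $e=o_j$ and $e'=o_{j'}$. If $U$ contains a center, then the right-hand side of~\eqref{eq:local} is zero. Otherwise we need $h_j+h_{j'}\ge h_0+2\rho$. This follows from $\psi(W\cup Y^j_J)\ge\psi(W)$ and $\psi(W\cup Y^{j'}_J)\ge p(J)$. Thus $\psi^+$ is a polymatroid function.

Now let $f$ be a tensor product of $\varphi$ on $S$ and $\psi^+$. Fix $X_1,\dots,X_k\subseteq S$ and $j\in[q]$, and put
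\[
Z=\bigcup_{i}X_i\times Y^j_i,\qquad Z'=\bigcup_iX_i\times\{y_i\},\qquad C=S\times\{o_j\}.
\]
By~\eqref{eq:link}, the set $\{o_j\}$ is skew to $T$, and it is also skew to $\{y_1,\dots,y_k\}$. Furthermore, $\psi^+(y_i\mid Y^j_i+o_j)=0$ and $\psi^+(Y^j_i\mid\{y_i,o_j\})=0$. We apply Lemma~\ref{lem:rules}(a) for the outer equalities below, and Lemma~\ref{lem:rules}(b), once for each $i$, for the inner ones:
\[
f(Z)+f(C)=f(Z\cup C)=f(Z\cup Z'\cup C)=f(Z'\cup C)=f(Z')+f(C).
\]
Hence $f(Z)=f(Z')$, and $Z'$ does not depend on $j$.
\end{proof}

\subsection{Uniqueness of the Möbius product}\label{sec:unique}

Moving the negative terms of the Möbius expansion of $\psi$ to the other side produces two families with the same profile.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Write $m=m_\psi$. Add an element $e_L$ for each $L$ with $m(L)\ne0$. For $W\subseteq T$ and a set $D$ of new elements, let $\psi_0(W\cup D)=\psi(W)+\sum_{e_L\in D}|m(L)|$. Define two families indexed by $t\in T$:
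\[
Y^1_t=\{t\}\cup\{e_L:t\in L,\ m(L)<0\},\qquad Y^2_t=\{e_L:t\in L,\ m(L)>0\}.
\]
Their profiles in $\psi_0$ are $\psi-\sum_{m(L)<0}m(L)\chi_L$ and $\sum_{m(L)>0}m(L)\chi_L$, which are equal. Let $\psi^+$ be the extension of $\psi_0$ given by Lemma~\ref{lem:link}, and let $f$ be a tensor product of $\varphi$ and $\psi^+$. For $Z\subseteq S\times T$, repeated use of Lemma~\ref{lem:rules}(a) turns the equality $f_{\cY^1}(Z)=f_{\cY^2}(Z)$ into
\[
f(Z)-\sum_{m(L)<0}m(L)\varphi(Z^L)=\sum_{m(L)>0}m(L)\varphi(Z^L).
\]
By~\eqref{eq:mobius}, this says that $f(Z)=(\varphi\boxtimes\psi)(Z)$.
\end{proof}

\subsection{Test matroids of linear size}\label{sec:test}

Theorems~\ref{thm:unique} and~\ref{thm:mobius}, applied to circuits, already show that universal factors are coverage functions. However, the extension used above has exponential size. To get linear size, we compare a circuit with a circuit that is shorter by one element, and then solve the resulting recursion.

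\begin{proof}[Proof of Theorem~\ref{thm:rank}(b)]
Let $\psi$ be the rank function of the direct sum of two circuits $A=\{a_1,\dots,a_k\}$ and $B=\{b_1,\dots,b_{k-1}\}$, so that $\rho=2k-3$. Consider the following three families, where $i\in[k-1]$:
\begin{align*}
Y^1_i&=\{a_i,b_i\},&Y^1_k&=B+a_k,\\
Y^2_i&=\{a_{i+1},b_i\},&Y^2_k&=B+a_1,\\
Y^3_i&=\{a_i,b_i\},&Y^3_k&=A-a_k.
\end{align*}
All three have the same profile $p$: for $J\subseteq[k-1]$,
\[
p(J)=|J|+\min\{|J|,k-2\},\qquad p(J+k)=k-1+\min\{|J|,k-2\}.
\]
Let $\psi^+$ be the integer-valued extension given by Lemma~\ref{lem:link}, and let $W_k$ be the matroid obtained from it by Proposition~\ref{prop:helgason}. The rank of $W_k$ is $2\rho=4k-6$. The set $A\cup B$, the elements $y_i$, and the three centers contribute $2k-1$, $3(k-1)$, and $3(2k-3)$ elements, respectively, for a total of $11k-13$.

Suppose that $\varphi$, on $S$, has a tensor product with $W_k$. Then it has a tensor product $f$ with $\psi^+$. On the subsets of $S\times(A\cup B)$, consider the difference $d=f-\varphi\boxtimes\psi$, and put
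\[
\alpha(X_1,\dots,X_k)=d\Bigl(\bigcup_{i=1}^kX_i\times\{a_i\}\Bigr),\qquad
\beta(X_1,\dots,X_{k-1})=d\Bigl(\bigcup_{i=1}^{k-1}X_i\times\{b_i\}\Bigr).
\]

\begin{cla}\label{cl:alpha}
The function $\alpha$ is identically zero.
\end{cla}
\begin{claimproof}
By~\ref{m:rect}, $d$ vanishes on rectangles. By~\ref{m:skew} and Lemma~\ref{lem:rules}(a), it is additive over skew sets of columns. In particular, it vanishes on every subset of $S\times(A-a_k)$, as $A-a_k$ is independent. By~\ref{m:prof} and Lemma~\ref{lem:link}, we have $d_{\cY^1}=d_{\cY^2}=d_{\cY^3}$. Evaluating these three functions on the set with columns $X_1,\dots,X_k$, and writing $X'_i=X_i\cup X_k$, we obtain
\begin{equation}\label{eq:three}
\begin{aligned}
\alpha(X_1,\dots,X_k)+\beta(X'_1,\dots,X'_{k-1})
&=\alpha(X_k,X_1,\dots,X_{k-1})+\beta(X'_1,\dots,X'_{k-1})\\
&=\beta(X_1,\dots,X_{k-1}).
\end{aligned}
\end{equation}
The first equality shows that $\alpha$ is invariant under cyclic shifts. Since $\beta(S,\dots,S)=0$, taking $X_k=S$ gives $\beta(X_1,\dots,X_{k-1})=\alpha(X_1,\dots,X_{k-1},S)$. Substituting this into~\eqref{eq:three} yields
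\begin{equation}\label{eq:rec}
\alpha(X_1,\dots,X_k)=\alpha(X_1,\dots,X_{k-1},S)-\alpha(X'_1,\dots,X'_{k-1},S).
\end{equation}
We use induction on the number of indices $i$ with $X_i\ne S$. If there is none, then $\alpha$ is evaluated on a rectangle and equals zero. Otherwise, after a cyclic shift, we may assume that $X_k\ne S$. Both terms on the right of~\eqref{eq:rec} then have fewer arguments different from $S$, so both vanish.
\end{claimproof}

By Claim~\ref{cl:alpha}, the Möbius product of $\varphi$ and $U_{k-1,k}$ is the restriction of $f$ to $S\times A$, so it is a polymatroid function. Theorem~\ref{thm:mobius} now shows that $\varphi$ is $k$-alternating.
\end{proof}

\begin{cor}\label{cor:exact}
Let $\varphi$ be a polymatroid function on $S$, and let $k=\max\{|S|,3\}$. Then $\varphi$ is a coverage function if and only if it has a tensor product with $W_k$.
\end{cor}

\section{Approximate tensor products}\label{sec:approx}

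It remains to reduce approximate products to exact ones. Section~\ref{sec:glue} provides a gluing construction, Section~\ref{sec:ramsey} derives Theorem~\ref{thm:distortion} from it, and Section~\ref{sec:mainproof} completes the proof of Theorem~\ref{thm:main}.

\subsection{Gluing along a hypergraph}\label{sec:glue}

We arrange many blocks, all carrying the same polymatroid function. Whichever marked set is selected in each block, some of the selected sets will form a copy of a prescribed matroid.

\begin{lem}\label{lem:glue}
Let $\beta$ be an integer-valued polymatroid function on $B$, let $F_1,\dots,F_c\subseteq B$ satisfy $\beta(F_t)>0$, and let $N$ be a simple matroid on $[m]$, where $m\ge2$. Then there are a finite set $U$ and an integer-valued polymatroid function $\psi$ on $U\times B$ with the following properties.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item $\psi(\{u\}\times A)=\beta(A)$ for all $u\in U$ and $A\subseteq B$.
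\item For every coloring of $U$ with colors from $[c]$, there are a color $t$ and distinct $u_1,\dots,u_m\in U$ of color $t$ such that $(\{u_i\}\times F_t)_{i\in[m]}$ is a copy of $N$, and
\[
\psi\Bigl(\bigcup_{i\in I}\{u_i\}\times A_i\Bigr)=\sum_{i\in I}\beta(A_i)
\]
for every independent set $I$ of $N$ and all sets $A_i\subseteq B$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $R=m\beta(B)$ and $\ell=mR$. By Proposition~\ref{prop:eh}, there is a $cm$-uniform hypergraph with no cycle of length at most $2\ell$ in which every $c$-coloring has a monochromatic edge. Delete its isolated vertices, and let $U$ be the set of remaining vertices. Split each edge into $c$ disjoint parts of size $m$, and label the parts $1,\dots,c$. Let $H$ be the hypergraph whose edges are these parts, and write $t(h)$ for the label of $h$.

Every $c$-coloring of $U$ has an edge $h$ of $H$ all of whose vertices have color $t(h)$. Moreover, $H$ has no cycle of length at most $2\ell$. Indeed, consecutive edges of such a cycle intersect, so they come from different original edges. We would therefore get a closed non-backtracking walk of the same length in the original incidence graph, and such a walk contains a cycle.

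On each edge $h$ of $H$, fix a matroid isomorphic to $N$. Let $r_h$ be its rank function, and put $w_h=\beta(F_{t(h)})\ge1$. For a set $J$ of incidences $(u,h)$ of $H$, let $J_h=\{u:(u,h)\in J\}$ and $U(J)=\bigcup_hJ_h$. For $A\subseteq U\times B$ with rows $A_u$, define
\begin{equation}\label{eq:predim}
\delta(A,J)=\sum_{u\in U}\beta\Bigl(A_u\cup\bigcup_{h:\,u\in J_h}F_{t(h)}\Bigr)+\sum_{h}w_h\bigl(r_h(J_h)-|J_h|\bigr).
\end{equation}
This function is increasing in $A$. It is submodular in the pair $(A,J)$, since each of its terms is. Let
\[
\psi(A)=\min\bigl(\{R\}\cup\{\delta(A,J):|U(J)|\le\ell\}\bigr).
\]

\begin{cla}\label{cl:growth}
If $|U(J)|\le2\ell$, then $\delta(A,J)\ge|U(J)|/m$.
\end{cla}
\begin{claimproof}
The incidences in $J$ form a forest in the incidence graph of $H$. Root each component at a vertex of $U(J)$. Every edge $h$ with $J_h\ne\emptyset$ has $|J_h|-1$ children, and the term of each child in~\eqref{eq:predim} is at least $w_h$. So the terms of $h$ and of its children add up to at least $w_h(r_h(J_h)-1)$. As $N$ is simple, this is at least $(|J_h|-1)/m$. The term of each root is at least $1$, and all remaining terms are nonnegative. Every vertex of $U(J)$ is either a root or a child of exactly one edge, so the bound follows.
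\end{claimproof}

\begin{cla}\label{cl:poly}
$\psi$ is a polymatroid function.
\end{cla}
\begin{claimproof}
The function $\psi$ is increasing, and $\psi(\emptyset)=0$ by Claim~\ref{cl:growth}. Consider sets $A$ and $A'$. If $\psi(A)=R$, then $\psi(A)\ge\psi(A\cup A')$ and $\psi(A')\ge\psi(A\cap A')$, which gives the submodular inequality. The case $\psi(A')=R$ is symmetric. Otherwise, let $J$ and $J'$ attain the two minima. Then
\[
\psi(A)+\psi(A')\ge\delta(A\cap A',J\cap J')+\delta(A\cup A',J\cup J').
\]
The first term on the right is at least $\psi(A\cap A')$. The second is at least $\psi(A\cup A')$. This holds by definition if $|U(J\cup J')|\le\ell$. Otherwise $\ell<|U(J\cup J')|\le2\ell$, and Claim~\ref{cl:growth} shows that the term exceeds $R$.
\end{claimproof}

\begin{cla}\label{cl:edge}
If $h$ is an edge of $H$ and $A\subseteq h\times B$, then $\psi(A)=\min_{Q\subseteq h}\delta(A,Q\times\{h\})$.
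\end{cla}
\begin{claimproof}
We have $m\le\ell$ and $\delta(A,\emptyset)\le R$. So it suffices to prove that $\delta(A,J)\ge\delta(A,J_h\times\{h\})$ whenever $|U(J)|\le\ell$. The incidences in $J\cup(h\times\{h\})$ involve at most $2\ell$ vertices, so they form a forest. Root the component containing $h$ at $h$, and root the other components at vertices of $U$. An edge $h'\ne h$ with $J_{h'}\ne\emptyset$ then has $|J_{h'}|-1$ children, none of which lies in $h$. As in Claim~\ref{cl:growth}, the terms of $h'$ and of its children have a nonnegative sum. Hence the terms of all edges other than $h$ and all vertices outside $h$ have a nonnegative sum, while they vanish in $\delta(A,J_h\times\{h\})$. The remaining terms do not increase when $J$ is replaced by $J_h\times\{h\}$.
\end{claimproof}

Fix an edge $h$. For $P\subseteq h$ and $A=P\times F_{t(h)}$, Claim~\ref{cl:edge} gives
\[
\psi(A)=w_h\cdot\min_{Q\subseteq h}\bigl(r_h(Q)+|P\setminus Q|\bigr)=w_h\cdot r_h(P).
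\]
So the sets $\{u\}\times F_{t(h)}$, for $u\in h$, form a copy of $N$. Next, let $I\subseteq h$ be independent and let $A\subseteq I\times B$. For every $Q\subseteq h$,
\[
\delta(A,Q\times\{h\})\ge\sum_{u\in I}\beta(A_u)+w_h\bigl(|Q\setminus I|+r_h(Q)-|Q|\bigr)\ge\sum_{u\in I}\beta(A_u),
\]
with equality for $Q=\emptyset$. Thus $\psi(A)=\sum_{u\in I}\beta(A_u)$. The case $|I|=1$ gives (a). Choosing an edge $h$ whose vertices all have color $t(h)$ gives (b).
\end{proof}

\subsection{A Ramsey-type theorem}\label{sec:ramsey}

Call a collection $\cL$ of sets \emph{skew-closed} if it contains the union of any two of its members that are skew.

\begin{lem}\label{lem:ramsey}
Let $M$ be a loopless matroid on $E$, and let $N$ be a matroid. There is an integer-valued polymatroid function $\psi$ such that, for every skew-closed collection $\cL$ of subsets of its ground set, at least one of the following holds.
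\begin{enumerate}[label=(\roman*)]\itemsep0em
\item Some copy $(T_e)$ of $M$ in $\psi$ has $T_Y\in\cL$ for every nonempty $Y\subseteq E$.
\item Some copy $(T'_i)$ of $N$ in $\psi$ has $T'_I\notin\cL$ for every nonempty independent set $I$ of $N$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $N$ is simple and has at least two elements. Indeed, a copy of the simplification of $N\oplus U_{2,2}$ as in (ii) yields such a copy of $N$: discard the two extra sets, repeat sets for parallel elements, and use the empty set for loops.

List the nonempty subsets of $E$ as $Y_1,Y_2,\dots$. We prove by induction on $j$ the version of the lemma in which (i) is required only for $Y_1,\dots,Y_j$. For $j=0$, take $\psi=r_M$.

Suppose that $\beta$, on $B$, works for $j-1$. Let $(T^t_e)_{e\in E}$, for $t\in[c]$, be all the copies of $M$ in $\beta$. There is at least one, since (ii) fails when $\cL$ contains all sets. Put $F_t=T^t_{Y_j}$, and note that $\beta(F_t)>0$ because $M$ is loopless. Let $\psi$, on $U\times B$, be given by Lemma~\ref{lem:glue}.

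Consider a skew-closed collection $\cL$ for which (ii) fails. By Lemma~\ref{lem:glue}(a), the induction hypothesis applies to each block $\{u\}\times B$. So we can give each $u\in U$ a color $t$ such that $\{u\}\times T^t_{Y}\in\cL$ for all $Y\in\{Y_1,\dots,Y_{j-1}\}$. Take $t$ and $u_1,\dots,u_m$ from Lemma~\ref{lem:glue}(b). Since (ii) fails, there is a nonempty independent set $I$ of $N$ with $\bigcup_{i\in I}\{u_i\}\times F_t\in\cL$. Define
\[
T_e=\bigcup_{i\in I}\{u_i\}\times T^t_e\qquad(e\in E).
\]
By the additivity in Lemma~\ref{lem:glue}(b), this is a copy of $M$. We have $T_{Y_j}\in\cL$ by the choice of $I$. For $Y\in\{Y_1,\dots,Y_{j-1}\}$, the set $T_Y$ is a union of members of $\cL$, each skew to the union of the others, so $T_Y\in\cL$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distortion}]
We use induction on $n$. For $n=1$, take $N=M$ and $\lambda=a$. Suppose that $N'$ works for $n-1$, and let $\psi$ be given by Lemma~\ref{lem:ramsey} for $M$ and $N'$. By Proposition~\ref{prop:helgason}, $\psi$ is the profile of a family in some matroid $N$. Replacing $g$ by its profile on that family, it is enough to prove the statement with $\psi$ in place of $r_N$.

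So let $a\psi\le g\le b\psi$, and put $\varepsilon=(b-a)/n$. The collection
\[
\cL=\{A: g(A)\le(a+\varepsilon)\psi(A)\}
\]
is skew-closed, because $g$ is subadditive. In case (i) of Lemma~\ref{lem:ramsey}, the theorem holds with $\lambda=a$.

In case (ii), let $\cT'=(T'_i)$ be the copy of $N'$, let $\sigma$ be its scale, and put $g'=g_{\cT'}/\sigma$. If $I$ is a basis of a set $Q$ in $N'$, then $g'(Q)\ge g'(I)\ge(a+\varepsilon)|I|$. Hence
\[
(a+\varepsilon)\cdot r_{N'}\le g'\le b\cdot r_{N'}.
\]
Since $b-(a+\varepsilon)=(n-1)\varepsilon$, the induction hypothesis gives a copy $(Q_e)_{e\in E}$ of $M$ in $N'$ and a number $\lambda\in[a+\varepsilon,b]$ with $\lambda r_{N'}(Q_Y)\le g'(Q_Y)\le(\lambda+\varepsilon)r_{N'}(Q_Y)$ for all $Y\subseteq E$. The sets $T_e=T'_{Q_e}$ form the required copy of $M$ in $\psi$.
\end{proof}

\subsection{Characterization of approximate universal factors}\label{sec:mainproof}

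\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (i) holds, then $\varphi'\boxtimes\psi$ is a $\kappa$-approximate tensor product of $\varphi$ and $\psi$, which gives (ii). Clearly (ii) implies (iii).

Assume (iii). Let $S$ be the ground set of $\varphi$, let $k=\max\{|S|,3\}$, and put $a=\sum_{X\subseteq S}\varphi(X)$. Let $M$, on $E$, be the free extension of $W_k$ by one element. The matroid $W_k$ is loopless, and every basis of it forms a circuit with the new element, so $M$ is connected.

For a positive integer $n$, let $N$ be given by Theorem~\ref{thm:distortion}, and let $f$ be a $\kappa$-approximate tensor product of $\varphi$ and $N$. The polymatroid function $g(A)=\sum_{X\subseteq S}f(X\times A)$ satisfies $a\cdot r_N\le g\le\kappa a\cdot r_N$. Let $\cT$ be the copy of $M$ that Theorem~\ref{thm:distortion} provides for $g$, and let $\sigma$ be its scale. Then $f_n=f_\cT/\sigma$ is a $\kappa$-approximate tensor product of $\varphi$ and $M$, and for some $\lambda_n\in[a,\kappa a]$,
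\[
\lambda_n\cdot r_M(Y)\le\sum_{X\subseteq S}f_n(X\times Y)\le\Bigl(\lambda_n+\frac{(\kappa-1)a}{n}\Bigr)\cdot r_M(Y)\qquad\text{for all $Y\subseteq E$.}
\]
The functions $f_n$ are defined on the same finite set $S\times E$ and are bounded by $\kappa\varphi(S)r_M(E)$. So a subsequence of $(f_n,\lambda_n)$ converges to some $(f^*,\lambda)$. The function $f^*$ is again a $\kappa$-approximate tensor product of $\varphi$ and $M$, and $\sum_Xf^*(X\times Y)=\lambda r_M(Y)$ for all $Y$.

For each $X$, the map $Y\mapsto f^*(X\times Y)$ is a polymatroid function. By Proposition~\ref{prop:nguyen}, there are numbers $\varphi'(X)$ such that
\[
f^*(X\times Y)=\varphi'(X)\cdot r_M(Y)\qquad\text{for all $X\subseteq S$ and $Y\subseteq E$.}
\]
Taking $Y$ to be a singleton shows that $\varphi'$ is a polymatroid function with $\varphi\le\varphi'\le\kappa\varphi$. Thus $f^*$ is an exact tensor product of $\varphi'$ and $M$, and it restricts to a tensor product of $\varphi'$ and $W_k$. By Corollary~\ref{cor:exact}, $\varphi'$ is a coverage function.
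\end{proof}

It is known that coverage functions do not approximate all polymatroid functions within a constant factor~\cite{devanur}. A second-moment computation gives binary examples.

\begin{proof}[Proof of Corollary~\ref{cor:unbounded}]
Choose $j$ so that $d=2^j-1$ exceeds $2\kappa j$, and let $\varphi$ be the rank function of the set $S$ of nonzero vectors of $\mathbb{F}_2^d$. Let $B$ be a uniformly random basis, and let $P$ be the set of nonzero vectors of a uniformly random $j$-dimensional subspace. Both sets have $d$ elements.

Fix a nonempty $K\subseteq S$, and put $\mu=d|K|/|S|$ and $\xi=|P\cap K|$. Then $\bE\chi_K(B)\le\min\{1,\mu\}$. The general linear group is $2$-transitive on $S$, so $\bE\xi=\mu$ and $\bE\xi^2\le\mu+\mu^2$. By the Cauchy--Schwarz inequality,
\[
\bE\chi_K(P)\ge\frac{\mu}{1+\mu}\ge\frac12\,\bE\chi_K(B).
\]
A coverage function $\varphi'$ with $\varphi\le\varphi'\le\kappa\varphi$ would therefore satisfy $\kappa j\ge\bE\varphi'(P)\ge\frac12\bE\varphi'(B)\ge d/2$, contrary to the choice of $j$. By Theorem~\ref{thm:main}, some matroid has no $\kappa$-approximate tensor product with $\varphi$.
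\end{proof}

\begin{ex}
The least $\kappa$ for which $U_{2,3}$ has a $\kappa$-approximate tensor product with every matroid is $6/5$. Indeed, a coverage function $\varphi'$ on $[3]$ satisfies $\sum_{i<j}\varphi'(\{i,j\})\le\sum_i\varphi'(i)+\varphi'([3])$, so Theorem~\ref{thm:main}(i) forces $6\le5\kappa$. Conversely, $\frac25\sum_{1\le|K|\le2}\chi_K$ takes the values $6/5$, $2$, and $12/5$ on sets of size one, two, and three.
\end{ex}

\section{Discussion and open problems}\label{sec:open}

We have shown that the loss needed to multiply a polymatroid function by an arbitrary matroid equals its distance from the coverage functions. In the exact case, Choquet's hierarchy measures the rank at which the first obstruction can appear and the rank by which one must appear. Several questions remain.

\begin{enumerate}[leftmargin=*,itemsep=0em]
\item What is the least rank of a matroid that can replace $W_k$ in Theorem~\ref{thm:rank}(b)? By Remark~\ref{rem:sharp}, it lies between $k-1$ and $4k-6$.
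\item The second matroid in Corollary~\ref{cor:unbounded} comes from iterated use of Proposition~\ref{prop:eh} and a limit argument, and we have no useful bound on its size. How large must $\kappa$ be if both matroids have at most $n$ elements?
\item Which polymatroid functions have a tensor product with every entropy function? Our test matroids give no answer, since the construction of Lemma~\ref{lem:link} makes no use of a joint distribution.
\item Is there a counterpart of Theorem~\ref{thm:main} for increasing supermodular functions, with belief functions in place of coverage functions? Conjugation does not preserve rectangles, so this does not follow formally from our results.
\end{enumerate}

\end{document}
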